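\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{On the Chromatic Thresholds of Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph with chromatic number $r\ge 3$. The \emph{regular chromatic threshold} of $H$
is the degree, as a fraction of the number of vertices, above which regular $H$-free graphs have
bounded chromatic number. O'Rourke determined it for the triangle, and Bourneuf, Charbit and
Thomass\'e for all cliques. We determine it for every graph $H$. It is always one of
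\[
 \frac{r-3}{r-2},\qquad \frac{3r-8}{3r-5},\qquad \frac{r-2}{r-1},
\]
and we characterize the graphs with each value.

More generally, for every $H$ and every $\beta\ge0$ we find the chromatic threshold of the
$n$-vertex $H$-free graphs whose degrees differ by at most $\beta n$. As $\beta$ grows from $0$ to
$1/(2r-3)$, the middle value rises along an explicit algebraic curve to the value $(2r-5)/(2r-3)$
in the theorem of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris. The other two values do not
move.

For the upper bound we show that large chromatic number forces an edge for which both the union and
the intersection of the two neighborhoods contain few cliques, and we then prove a Tur\'an-type
inequality for such a pair of sets. The matching constructions are built from Kneser graphs.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$ we write $\chi(G)$ for the
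chromatic number, $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree, and $N(v)$ for
the neighborhood of a vertex $v$. A graph is \emph{$H$-free} if no subgraph of it, induced or not,
is isomorphic to $H$.

\begin{definition}
Let $H$ be a graph and let $\beta\ge0$. Define $\delta_\chi(H,\beta)$ to be the infimum of those
$d\ge0$ for which there is a constant $C$ with the following property: for all $n$, every
$n$-vertex $H$-free graph $G$ with
\[
 \delta(G)\ge dn \qquad\text{and}\qquad \Delta(G)-\delta(G)\le\beta n
\]
has $\chi(G)\le C$. The \emph{chromatic threshold} of $H$ is $\delta_\chi(H)=\delta_\chi(H,1)$,
and the \emph{regular chromatic threshold} of $H$ is $\delta_\chi(H,0)$.
\end{definition}

Chromatic thresholds go back to Erd\H{o}s and Simonovits~\cite{ES}. Their paper contains a
construction of Hajnal showing that $\delta_\chi(K_3)\ge1/3$, and Thomassen~\cite{Tho} proved that
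equality holds. Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Nik} showed that
$\delta_\chi(K_r)=(2r-5)/(2r-3)$. After work of Lyle~\cite{Lyle} and of \L uczak and
Thomass\'e~\cite{LT}, the value of $\delta_\chi(H)$ was found for every $H$ by Allen, B\"ottcher,
Griffiths, Kohayakawa and Morris~\cite{ABGKM}; see Theorem~\ref{thm:abgkm} below.

Hajnal's graphs are far from regular, since about a third of their vertices have twice the minimum
degree. This cannot be avoided. O'Rourke~\cite{OR} proved that regular triangle-free graphs of
degree at least $(1/4+\eps)n$ have bounded chromatic number, and $1/4$ is best possible. Bourneuf,
Charbit and Thomass\'e~\cite{BCT} reproved this with their Dense Neighborhood Lemma, and extended
it to
\begin{equation}\label{eq:bct}
 \delta_\chi(K_r,0)=\frac{3r-8}{3r-5}.
\end{equation}
They describe their proof of \eqref{eq:bct} as technical, and expect that a much shorter one
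exists. To our knowledge, \eqref{eq:bct} is the strongest earlier result on regular chromatic
thresholds. It leaves open the problem for general $H$, and even for the triangle it does not say
how the threshold passes from $1/4$ to $1/3$ as the degrees are allowed to spread. A different
trade-off, between the minimum degree and the number of edges, was studied by Wu and
Xue~\cite{WX}.

We need a few more definitions.

\begin{definition}
Let $H$ be a graph with $\chi(H)=r\ge3$. The \emph{decomposition family} $\M(H)$ consists of the
subgraphs of $H$ induced by two color classes of a proper $r$-coloring of $H$.

A $3$-chromatic graph is \emph{near-acyclic} if it has an independent set $S$ whose deletion leaves
a forest, such that no vertex of $S$ has neighbors in both color classes of a tree of this forest.
The graph $H$ is \emph{$r$-near-acyclic} if a near-acyclic graph can be obtained from it by
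deleting $r-3$ independent sets.

The \emph{join} of several graphs is obtained from their disjoint union by adding all edges between
different graphs. We write $K_k(h)$ for the join of $k$ independent sets of size $h$.
\end{definition}

\begin{theorem}[\cite{ABGKM}]\label{thm:abgkm}
Let $\chi(H)=r\ge3$. Then $\delta_\chi(H)$ equals $\frac{r-3}{r-2}$ if $H$ is $r$-near-acyclic,
$\frac{r-2}{r-1}$ if $\M(H)$ contains no forest, and $\frac{2r-5}{2r-3}$ otherwise.
\end{theorem}

\section{Results}

If $H$ is bipartite, then $H$-free graphs have $o(n^2)$ edges, so $\delta_\chi(H,\beta)=0$ for all
$\beta$. Our first theorem gives the regular chromatic threshold of every other graph.

\begin{theorem}\label{thm:regular}
Let $\chi(H)=r\ge3$. The regular chromatic threshold of $H$ equals $\frac{r-3}{r-2}$ if $H$ is
$r$-near-acyclic, $\frac{r-2}{r-1}$ if $\M(H)$ contains no forest, and $\frac{3r-8}{3r-5}$
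otherwise.
\end{theorem}

For example, regularity lowers the threshold of every complete tripartite graph $K_{1,s,t}$ from
$1/3$ to $1/4$. It lowers the threshold of the icosahedron from $3/5$ (see~\cite{ABGKM}) to $4/7$,
and it leaves the threshold of the octahedron at $1/2$.

Theorem~\ref{thm:regular} is the case $\beta=0$ of our main result. For $r\ge3$ put
\[
 \rho_r=\frac{3r-8}{3r-5},\qquad \lambda_r=\frac{2r-5}{2r-3},
\]
and for $\rho_r\le d\le\lambda_r$ put
\[
 g_r(d)=\frac{(r-2)d-(r-3)}{(r-2)-(r-1)d}\cdot\bigl((3r-5)d-(3r-8)\bigr).
\]
On this interval the first factor increases from $1/2$ to $1$, and the second is nonnegative with
slope at least $4$. Therefore
\begin{equation}\label{eq:slope}
 g_r(d')-g_r(d)\ge 2(d'-d)\qquad\text{for }\rho_r\le d\le d'\le\lambda_r .
\end{equation}
Also $g_r(\rho_r)=0$ and $g_r(\lambda_r)=1/(2r-3)$. So for each $\beta\ge0$ there is a unique
$\tau_r(\beta)\in[\rho_r,\lambda_r]$ with
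\[
 g_r\bigl(\tau_r(\beta)\bigr)=\min\Bigl\{\beta,\frac1{2r-3}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $\chi(H)=r\ge3$ and let $\beta\ge0$. Then
\[
 \delta_\chi(H,\beta)=
 \begin{cases}
  \frac{r-3}{r-2} & \text{if $H$ is $r$-near-acyclic},\\[3pt]
  \frac{r-2}{r-1} & \text{if $\M(H)$ contains no forest},\\[3pt]
  \tau_r(\beta) & \text{otherwise}.
 \end{cases}
\]
\end{theorem}

For $0<\beta<1/(2r-3)$ this appears to be new even for cliques. For the triangle it reads
\[
 \delta_\chi(K_3,\beta)=\frac{1-2\beta+\sqrt{1+12\beta+4\beta^2}}{8}
 \qquad\text{for }0\le\beta\le\frac13 .
\]

The first two cases of Theorem~\ref{thm:main} follow quickly from Theorem~\ref{thm:abgkm}, because
the known extremal graphs are easy to make regular. The work is in the third case. There we prove
the upper bound in the following quantitative form, without using Theorem~\ref{thm:abgkm},
equation~\eqref{eq:bct}, or Szemer\'edi's Regularity Lemma. In particular, we obtain a short proof
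of \eqref{eq:bct}.

\begin{theorem}\label{thm:upper}
Let $\chi(H)=r\ge3$ and suppose that $\M(H)$ contains a forest. There is a constant $K=K(H)$ such
that the following holds for all $\beta\ge0$ and $0<\gamma\le1/2$. If $G$ is an $n$-vertex $H$-free
graph with $\delta(G)\ge(\tau_r(\beta)+\gamma)n$ and $\Delta(G)-\delta(G)\le\beta n$, then
$\chi(G)\le\exp(\gamma^{-K})$.
\end{theorem}

Section~\ref{sec:sparse} introduces sparse edges and states our two results about them. In
Section~\ref{sec:upper} we deduce Theorem~\ref{thm:upper} from these results, which are then proved
in Sections~\ref{sec:coloring} and~\ref{sec:extremal}. Section~\ref{sec:lower} contains the
constructions and completes the proof of Theorem~\ref{thm:main}. We end with two questions in
Section~\ref{sec:open}.

\section{Clique Densities and Sparse Edges}\label{sec:sparse}

\begin{definition}
Let $G$ be an $n$-vertex graph. For $A\subseteq V(G)$ and $k\ge1$, let
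\[
 t_k(A)=n^{-k}\,\bigl|\{(v_1,\dots,v_k)\in A^k : v_iv_j\in E(G)\text{ for all }i\ne j\}\bigr| .
\]
In particular $t_1(A)=|A|/n$. For $r\ge3$ and $\xi>0$, an edge $uv$ of $G$ is
\emph{$(r,\xi)$-sparse} if
\[
 t_{r-1}\bigl(N(u)\cup N(v)\bigr)\le\xi
 \qquad\text{and}\qquad
 t_{r-2}\bigl(N(u)\cap N(v)\bigr)\le\xi .
\]
\end{definition}

In a $K_r$-free graph every edge satisfies the second condition. The first condition is much more
restrictive: in a complete $(r-1)$-partite graph, for instance, $N(u)\cup N(v)$ is always the whole
vertex set. Our first tool says that large chromatic number nevertheless produces a sparse edge. It
makes no assumption on the degrees.

\begin{theorem}\label{thm:coloring}
Let $\chi(H)=r\ge3$ and suppose that $\M(H)$ contains a forest. There is a constant $K_0=K_0(H)$
such that, for every $0<\xi\le1/2$, every $H$-free graph $G$ with no $(r,\xi)$-sparse edge has
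$\chi(G)\le\exp(\xi^{-K_0})$.
\end{theorem}

Our second tool says that a single sparse edge forces the degrees apart. It involves no forbidden
subgraph.

\begin{theorem}\label{thm:extremal}
For every $r\ge3$ there is a constant $c=c(r)\ge1$ such that the following holds. Let $m$ be a
positive integer, and let $G$ be an $n$-vertex graph with $\delta(G)\ge\rho_rn$ that has an
$(r,m^{-r})$-sparse edge. Put $d=\min\{\delta(G)/n,\lambda_r\}$. Then
\[
 \frac{\delta(G)}n\le d+\frac cm
 \qquad\text{and}\qquad
 \frac{\Delta(G)-\delta(G)}{n}\ge g_r(d)-\frac cm .
\]
\end{theorem}

When $r=3$, the ends of a sparse edge have almost disjoint neighborhoods whose union is almost
independent. An independent set in a regular graph of positive degree contains at most half of the
vertices, and this explains the value $1/4$. This is O'Rourke's argument for triangles, in the form
given in~\cite{BCT}. For larger $r$ the two neighborhoods overlap, and we must use the union and
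the intersection together.

\section{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c$ be the constant from Theorem~\ref{thm:extremal}, and let $m=\lceil 3c/\gamma\rceil$.
Suppose that $G$ has an $(r,m^{-r})$-sparse edge, and put $d=\min\{\delta(G)/n,\lambda_r\}$. The
first inequality of Theorem~\ref{thm:extremal} gives
\[
 \lambda_r\ge d\ge \frac{\delta(G)}{n}-\frac\gamma3\ge\tau_r(\beta)+\frac{2\gamma}3 .
\]
In particular $\tau_r(\beta)<\lambda_r$, so $g_r(\tau_r(\beta))=\beta$. By \eqref{eq:slope} we have
$g_r(d)\ge\beta+4\gamma/3$. The second inequality of Theorem~\ref{thm:extremal} now gives
$\Delta(G)-\delta(G)\ge(\beta+\gamma)n$, a contradiction.

Hence $G$ has no such edge, and Theorem~\ref{thm:coloring} gives $\chi(G)\le\exp(m^{rK_0})$. Since
$\gamma\le1/2$, this is at most $\exp(\gamma^{-K})$ for a suitable $K=K(H)$.
\end{proof}

\section{Coloring graphs with no sparse edge}\label{sec:coloring}

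In this section we prove Theorem~\ref{thm:coloring}. We treat the two conditions in the definition
of a sparse edge separately. To control the union, we divide the vertices into boundedly many
classes according to how their neighborhoods meet a short list of test functions. The list is found
by the increment argument of Frieze and Kannan~\cite{FK}. Partitions of the vertices by
neighborhood type have been used for chromatic thresholds in~\cite{ABGKM,BCT,LT,Lyle}.

\begin{lemma}\label{lem:partition}
Let $k\ge1$ and $0<\eta<1$. The vertex set of any graph $G$ can be partitioned into at most
$(k\eta^{-2}+1)^{\eta^{-2}}$ classes so that any two vertices $u,v$ in the same class satisfy
\[
 t_k\bigl(N(u)\cup N(v)\bigr)\le 2^k\bigl(t_k(N(u))+3\eta\bigr).
\]
\end{lemma}

\begin{proof}
Let $V=V(G)$. Inner products and norms of functions on $V$ or $V^k$ are taken with respect to the
uniform probability measure. Let $f_0:V^k\to\{0,1\}$ be the indicator function of the $k$-tuples of
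pairwise adjacent vertices. For $\psi:V\to[0,1]$ define
$\psi^{\otimes k}(v_1,\dots,v_k)=\psi(v_1)\cdots\psi(v_k)$ and
$t_k(\psi)=\langle f_0,\psi^{\otimes k}\rangle$. Thus $t_k(\one_A)=t_k(A)$.

Suppose that $f_{j-1}$ has been defined. If there are $\varphi_j:V\to[0,1]$ and
$\sigma_j\in\{-1,1\}$ with $\sigma_j\langle f_{j-1},\varphi_j^{\otimes k}\rangle>\eta$, set
$f_j=f_{j-1}-\sigma_j\eta\varphi_j^{\otimes k}$. Otherwise stop. At each step
\[
 \|f_j\|^2\le\|f_{j-1}\|^2-2\eta^2+\eta^2=\|f_{j-1}\|^2-\eta^2 .
\]
Since $\|f_0\|\le1$, the process stops after $\ell\le\eta^{-2}$ steps. Then for every
$\psi:V\to[0,1]$,
\begin{equation}\label{eq:approx}
 \Bigl|t_k(\psi)-\eta\sum_{j=1}^{\ell}\sigma_j\langle\varphi_j,\psi\rangle^k\Bigr|
 =\bigl|\langle f_\ell,\psi^{\otimes k}\rangle\bigr|\le\eta .
\end{equation}

Classify each vertex $v$ by the $\ell$ integers
$\lfloor k\eta^{-2}\langle\varphi_j,\one_{N(v)}\rangle\rfloor$. There are at most
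$(k\eta^{-2}+1)^\ell$ classes. Let $u$ and $v$ lie in the same class, and put
$\psi=\frac12(\one_{N(u)}+\one_{N(v)})$. For each $j$, the numbers $\langle\varphi_j,\psi\rangle$
and $\langle\varphi_j,\one_{N(u)}\rangle$ lie in $[0,1]$ and differ by at most $\eta^2/k$, so their
$k$th powers differ by at most $\eta^2$. Applying \eqref{eq:approx} to $\psi$ and to $\one_{N(u)}$,
we get
\[
 t_k(\psi)\le t_k(N(u))+2\eta+\ell\eta^3\le t_k(N(u))+3\eta .
\]
The lemma follows because $\one_{N(u)\cup N(v)}\le2\psi$.
\end{proof}

The next lemma is where the graph $H$ enters. It is a quantitative form of the averaging arguments
in~\cite[Section~3]{ABGKM}, and we include the proof.

\begin{lemma}\label{lem:rich}
Let $H$ be an $h$-vertex graph with $\chi(H)=r\ge3$ such that $\M(H)$ contains a forest. Let
$0<\eta<1$ and $\theta=\frac12\eta^{h^r}$, and let $G$ be an $H$-free graph on
$n\ge(rh)^2/\theta$ vertices.
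\begin{enumerate}
 \item[(a)] Fewer than $h/\theta$ vertices $v$ satisfy $t_{r-1}(N(v))>\eta$.
 \item[(b)] The spanning subgraph of $G$ formed by the edges $uv$ with
 $t_{r-2}(N(u)\cap N(v))>\eta$ has chromatic number at most $2h/\theta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le k\le r-1$, let $(v_{i,j})$ be a $k\times h$ array of independent uniformly random
vertices. Say that the array \emph{fits} a set $A$ if its entries are distinct elements of $A$ and
any two entries in different rows are adjacent. By Jensen's inequality, applied once for each row,
the probability that all $h^k$ tuples $(v_{1,j_1},\dots,v_{k,j_k})$ are cliques in $A$ is at least
$t_k(A)^{h^k}$. The probability that two entries coincide is at most $(rh)^2/n\le\theta$. So if
$t_k(A)>\eta$, then the array fits $A$ with probability at least $\theta$.

For (a), take $k=r-1$. If at least $h/\theta$ vertices satisfy the inequality, then some array fits
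the neighborhoods of $h$ of them. These vertices and the array span a copy of $K_r(h)$, which
contains $H$.

For (b), take $k=r-2$. Extend a forest in $\M(H)$ to a tree $T$ on $h$ vertices, so that $H$ is
contained in the join of $T$ and $K_{r-2}(h)$. Suppose that the graph in (b) has a subgraph with
$n'\ge1$ vertices and at least $hn'/\theta$ edges. Then some array fits $N(u)\cap N(v)$ for at
least $hn'$ of these edges $uv$. Those edges contain a subgraph of minimum degree at least $h$, and
hence a copy of $T$. Every vertex of this copy is adjacent to every entry of the array, so $G$
contains $H$, a contradiction. Thus every subgraph of the graph in (b) has a vertex of degree less
than $2h/\theta$, and a greedy coloring gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Let $\eta=\xi/2^{r+1}$, and define $h$ and $\theta$ as in Lemma~\ref{lem:rich}. If $G$ has fewer
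than $(rh)^2/\theta$ vertices, we give each vertex its own color. Otherwise we give its own color
to each vertex $v$ with $t_{r-1}(N(v))>\eta$. We color each remaining vertex with a pair,
consisting of its class in Lemma~\ref{lem:partition} (for $k=r-1$) and its color in an optimal
coloring of the graph in Lemma~\ref{lem:rich}(b).

Suppose that an edge $uv$ is monochromatic. The second coordinates agree, so
$t_{r-2}(N(u)\cap N(v))\le\eta\le\xi$. The first coordinates agree and $t_{r-1}(N(u))\le\eta$, so
\[
 t_{r-1}\bigl(N(u)\cup N(v)\bigr)\le2^{r-1}\cdot4\eta=\xi .
\]
Then $uv$ is $(r,\xi)$-sparse, contrary to our assumption. The coloring is therefore proper, and
\[
 \chi(G)\le\max\Bigl\{\frac{(rh)^2}{\theta},\
 \frac h\theta+\Bigl(\frac{2h}\theta+1\Bigr)\bigl(r\eta^{-2}\bigr)^{\eta^{-2}}\Bigr\}.
\]
Since $\xi\le1/2$, this is at most $\exp(\xi^{-K_0})$ for a suitable $K_0=K_0(H)$.
\end{proof}

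\section{Extremal results for graphs with a sparse edge}\label{sec:extremal}

In this section we prove Theorem~\ref{thm:extremal}. The following parameters are used both here
and in the construction. For $\rho_r\le d\le\lambda_r$, let
\[
 a=1-d,\qquad w=2d-2(r-3)a,\qquad q=a-\frac w2 .
\]
The extremal graph will consist, up to $o(n)$ vertices, of $r-3$ independent sets of size $an$, one
of size $wn$, and one of size $qn$. The conditions $d\ge\rho_r$ and $d\le\lambda_r$ are equivalent
to $3w\ge2a$ and $w\le a$, respectively. Substituting, we find
\begin{equation}\label{eq:params}
 (r-3)a+w+q=1,\qquad \frac{2a}3\le w\le a,\qquad g_r(d)=\frac{w(3w-2a)}{2(2a-w)} .
\end{equation}
The last identity can be rewritten as
\begin{equation}\label{eq:bstar}
 q\bigl(a-g_r(d)-q\bigr)=w(a-w).
\end{equation}

The idea is as follows. The union $S$ of the two neighborhoods contains few cliques, so it spans
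many non-edges. By the minimum degree condition, few non-edges can then leave $S$, and so some
vertex outside $S$ has large degree.

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $\eps=1/m$. The constants implicit in $O(\eps)$ depend only on $r$. Define $a,w,q$ from $d$ as
above. Let $S$ be the union and $I$ the intersection of the neighborhoods of the ends of a sparse
edge, and put $s=|S|/n$ and $p=|I|/n$. Then
\begin{equation}\label{eq:sum}
 s+p\ge\frac{2\delta(G)}n\ge2d .
\end{equation}
For $v\in S$ let $x_v=|S\setminus N(v)|/n$. Since $v\notin N(v)$, we have $0<x_v\le a$. Our first
claim is a version of the Caro--Wei inequality~\cite{Caro,Wei} that tolerates a few cliques.

\medskip
\noindent\emph{Claim 1:} $\displaystyle\frac1n\sum_{v\in S}\frac1{x_v+\eps}\le r-2+\eps$\ \ and\ \
$\displaystyle\frac1n\sum_{v\in I}\frac1{x_v+\eps}\le r-3+\eps$.

\begin{proof}
Let $(A,k)$ be either $(S,r-1)$ or $(I,r-2)$. Choose $v_1,\dots,v_m\in V(G)$ independently and
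uniformly at random. Call an index $j$ \emph{good} if $v_j\in A$ and none of $v_1,\dots,v_{j-1}$
lies in $S\setminus N(v_j)$. Let $Z$ be the number of good indices. Using $(1-x)^m\le1/(1+mx)$ for
$0\le x\le1$, we obtain
\[
 \E Z=\frac1n\sum_{v\in A}\sum_{j=1}^m(1-x_v)^{j-1}
 =\frac1n\sum_{v\in A}\frac{1-(1-x_v)^m}{x_v}\ge\frac1n\sum_{v\in A}\frac1{x_v+\eps}.
\]
Since $A\subseteq S$, the vertices with good indices are pairwise adjacent. Hence
$\E\binom Zk\le\binom mk t_k(A)\le m^{k-r}\le\eps$. Every integer $Z\ge0$ satisfies
$Z\le k-1+\binom Zk$, so $\E Z\le k-1+\eps$.
\end{proof}

Since $x_v\le a$, Claim~1 gives $s\le(a+\eps)(r-2+\eps)$ and $p\le(a+\eps)(r-3+\eps)$. Thus
\begin{equation}\label{eq:sizes}
 s\le(r-2)a+r\eps,\qquad p\le(r-3)a+r\eps .
\end{equation}
If $\delta(G)/n>d$, then $d=\lambda_r$ and so $(2r-5)a=2d$. In that case \eqref{eq:sum} and
\eqref{eq:sizes} give
\begin{equation}\label{eq:mindeg}
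 \delta(G)/n\le d+r\eps ,
\end{equation}
and otherwise \eqref{eq:mindeg} is trivial. This proves the first inequality of the theorem.

For the second, let $Q=\frac1n\sum_{v\in S}x_v$. Then $Qn^2$ is the number of ordered pairs of
nonadjacent, possibly equal, vertices of $S$.

\medskip
\noindent\emph{Claim 2:} If $0\le z\le a$, then $Q\ge2(a-z)p+2zs-(r-3)a^2-z^2-2\eps$.

\begin{proof}
For $X>0$ and real $\alpha$ we have $X\ge2\alpha-\alpha^2/X$. Apply this to $X=x_v+\eps$, with
$\alpha=a$ for $v\in I$ and $\alpha=z$ for $v\in S\setminus I$. Summing over $v$ and using Claim~1,
we get
\begin{align*}
 Q+\eps s&\ge2ap+2z(s-p)-\frac{z^2}n\sum_{v\in S}\frac1{x_v+\eps}
          -\frac{a^2-z^2}n\sum_{v\in I}\frac1{x_v+\eps}\\
 &\ge2(a-z)p+2zs-z^2(r-2+\eps)-(a^2-z^2)(r-3+\eps)\\
 &=2(a-z)p+2zs-z^2-a^2(r-3+\eps).\qedhere
\end{align*}
\end{proof}

Let $b=1-\Delta(G)/n$, and count the non-edges between $S$ and its complement. Each vertex outside
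$S$ is nonadjacent to at least $(b-(1-s))n$ vertices of $S$. Each $v\in S$ is nonadjacent to at
most $(a-x_v)n$ vertices outside $S$. Hence
\begin{equation}\label{eq:count}
 (1-s)\bigl(b-(1-s)\bigr)\le sa-Q .
\end{equation}

By \eqref{eq:sum} and \eqref{eq:sizes},
\[
 (r-3)a+w-r\eps\le 2d-p\le s\le(r-2)a+r\eps .
\]
So there is a number $y$ with $0\le y\le a-w$ such that $s=(r-3)a+w+y+O(\eps)$. By
\eqref{eq:params} and \eqref{eq:sum},
\[
 1-s=q-y+O(\eps)\qquad\text{and}\qquad p\ge2d-s\ge(r-3)a-y-O(\eps).
\]
Claim~2 with $z=w+y$ now gives $Q\ge(r-3)a^2+z^2-2(a-z)y-O(\eps)$, and so
$sa-Q\le(a-z)(z+2y)+O(\eps)$. Therefore \eqref{eq:count} yields
\begin{equation}\label{eq:key}
 (q-y)(b-q+y)\le(a-w-y)(w+3y)+O(\eps).
\end{equation}

\medskip
\noindent\emph{Claim 3:} With $b^*=a-g_r(d)$, we have $(a-w-y)(w+3y)\le(q-y)(b^*-q+y)$.

\begin{proof}
The left side is $w(a-w)+y(3a-4w)-3y^2$. By \eqref{eq:bstar}, the right side is
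$w(a-w)+y(2q-b^*)-y^2$. Since $2q-b^*=a-w+g_r(d)$, the right side exceeds the left by
\[
 y\bigl(3w-2a+g_r(d)\bigr)+2y^2 ,
\]
which is nonnegative by \eqref{eq:params}.
\end{proof}

Claim~3 and \eqref{eq:key} give $(q-y)(b-b^*)\le O(\eps)$. Moreover
\[
 q-y\ge\frac w2\ge\frac a3\ge\frac{2}{3(2r-3)} ,
\]
so $b\le b^*+O(\eps)$. In other words, $\Delta(G)/n\ge d+g_r(d)-O(\eps)$. Subtracting
\eqref{eq:mindeg} completes the proof.
\end{proof}

\section{Constructions for the lower bounds}\label{sec:lower}

We use the following operation to raise the density of a graph without changing the spread of its
degrees. Let $G_0$ have $n_0$ vertices and minimum degree $D$. For $j\ge0$, let $J_j(G_0)$ be the
join of $G_0$ with $j$ independent sets of size $n_0-D$. If $G=J_j(G_0)$ has $n$ vertices, then
\begin{equation}\label{eq:join}
 n=n_0+j(n_0-D),\qquad \delta(G)=n-(n_0-D),\qquad \Delta(G)-\delta(G)=\Delta(G_0)-D .
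\end{equation}

\subsection{The two constant values}

These constructions are regular versions of those in~\cite{ABGKM,Lyle}.

\begin{proposition}\label{prop:easy}
Let $\chi(H)=r\ge3$. Then $\delta_\chi(H,0)\ge\frac{r-3}{r-2}$. If $\M(H)$ contains no forest, then
$\delta_\chi(H,0)\ge\frac{r-2}{r-1}$.
\end{proposition}

\begin{proof}
Let $h=|V(H)|$. There are regular graphs with girth greater than $h$ and arbitrarily large
chromatic number~\cite{LPS}. Let $G_0$ consist of many disjoint copies of one of them. By
\eqref{eq:join}, the graph $J_j(G_0)$ is regular, and the ratio of its degree to its order tends to
$j/(j+1)$ as the number of copies grows. The vertex set of any $h$-vertex subgraph of $J_j(G_0)$
splits into $j$ independent sets and a set inducing a forest. So $J_{r-3}(G_0)$ is $H$-free, and
$J_{r-2}(G_0)$ is $H$-free if $\M(H)$ contains no forest.
\end{proof}

\subsection{The curve}

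We modify Hajnal's construction~\cite{ES}, in the high-girth form developed in~\cite{ABGKM,LT}, so
that we can prescribe its degrees exactly. The Kneser graph $\mathrm{KN}(2\ell+k,\ell)$ has as
vertices the $\ell$-subsets of a $(2\ell+k)$-set, two of them adjacent when they are disjoint.
Lov\'asz~\cite{Lov} proved that its chromatic number is $k+2$. We also use the Sparse
Incomparability Lemma of Ne\v{s}et\v{r}il and R\"odl, in the following form.

\begin{theorem}[\cite{NR}]\label{thm:nr}
Let $B$ be a graph with $\chi(B)>k$, and let $h$ be a positive integer. There is a graph $U$ with
girth greater than $h$ and $\chi(U)>k$ that has a homomorphism to $B$.
\end{theorem}

The sets in the next lemma are Hamming balls, which K\v{r}\'i\v{z}~\cite{Kriz} combined with Kneser
graphs in the same way. They take the place of the spherical caps in~\cite{ABGKM,LT}.

\begin{lemma}\label{lem:kneser}
For all $h,k\ge2$ there are a graph $U$, a finite set $F$, a positive integer $P$, and sets
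$\Gamma(x)\subseteq F$ of size $P$ for $x\in V(U)$, such that
\begin{enumerate}
 \item[(i)] $U$ has girth greater than $h$, $\chi(U)>k$, and $\delta(U)\ge k$;
 \item[(ii)] $2P\le|F|\le(2+1/k)P$, and $P$ divides $|E(U)|$;
 \item[(iii)] $\Gamma(x)\cap\Gamma(y)=\emptyset$ whenever $x$ and $y$ are joined in $U$ by a path
 of odd length at most $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\{-1,1\}^{2\ell+k}$, and let $P$ be the number of vectors in $F$ whose coordinates sum to
more than $kh$. Then $P/|F|\le1/2$, and $P/|F|\to1/2$ as $\ell\to\infty$. Fix $\ell$ so that the
inequalities in (ii) hold.

Apply Theorem~\ref{thm:nr} to $\mathrm{KN}(2\ell+k,\ell)$, and pass to a minimal subgraph that is
not $k$-colorable. This subgraph has minimum degree at least $k$. Let $U$ consist of $P$ disjoint
copies of it. Then (i) and (ii) hold, and $U$ has a homomorphism to the Kneser graph.

For $x\in V(U)$, let $\sigma_x\in F$ be the vector that equals $1$ exactly on the $\ell$-set to
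which $x$ is mapped. Put $\Gamma(x)=\{z\in F:z\cdot\sigma_x>kh\}$, a set of size $P$. If $xy$ is an
edge, then $\|\sigma_x+\sigma_y\|_1=2k$. If $x_0x_1\dots x_j$ is a path of odd length $j\le h$,
then
\[
 \sigma_{x_0}+\sigma_{x_j}=\sum_{i=0}^{j-1}(-1)^i(\sigma_{x_i}+\sigma_{x_{i+1}}),
\]
so $z\cdot(\sigma_{x_0}+\sigma_{x_j})\le2kh$ for every $z\in F$. This proves (iii).
\end{proof}

\begin{proposition}\label{prop:curve}
If $\chi(H)=r\ge3$ and $H$ is not $r$-near-acyclic, then $\delta_\chi(H,\beta)\ge\tau_r(\beta)$ for
every $\beta\ge0$.
\end{proposition}

\begin{proof}
Let $h=|V(H)|$, let $k\ge2$, and take $U,F,P,\Gamma$ from Lemma~\ref{lem:kneser}. Write
$u=|V(U)|$, and put
\[
 D=2|E(U)|,\qquad W=F\times\{1,\dots,D/P\},\qquad M_0=|W|-u+1 .
\]
Then $u\le D/k$ and $2D\le|W|\le(2+1/k)D$. In particular $M_0\ge D$. As $k\to\infty$ we have
$D\to\infty$ and $M_0/D\to2$.

Let $M$ be an integer with $D\le M\le M_0$, to be chosen later, and let $X$ be a set of $M$ new
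vertices arranged in a cyclic order. Let $G_0$ be the graph on $V(U)\cup W\cup X$ with the
following edges.
\begin{itemize}
 \item Keep all edges of $U$.
 \item Join each $x\in V(U)$ to exactly $D-\deg_U(x)$ of the $D$ vertices of
 $\Gamma(x)\times\{1,\dots,D/P\}$.
 \item Go through the vertices of $W$ in turn. If the current vertex has $i$ neighbors in $U$, join
 it to the next $D-i$ vertices of $X$ in the cyclic order, starting where the previous vertex
 stopped. This is possible because $i\le u\le D\le M$.
\end{itemize}
Let $G=J_{r-3}(G_0)$. Since $G$ contains $U$, we have $\chi(G)>k$.

\medskip
\noindent\emph{Claim 1:} $G$ is $H$-free.

\begin{proof}
Suppose that $G$ contains a copy of $H$, and let $H'$ be the part of this copy inside $G_0$. It is
obtained from $H$ by deleting $r-3$ independent sets, so $\chi(H')\ge3$. The set $S=V(H')\cap W$ is
independent. The graph $H'-S$ is a forest, because $U$ has girth greater than $h$ and in $G_0$ all
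neighbors of $X$ lie in $W$. In particular $\chi(H')=3$.

Two vertices in different color classes of a tree of $H'-S$ lie in $U$, and they are joined in $U$
by a path of odd length at most $h$. By Lemma~\ref{lem:kneser}(iii), they have no common neighbor
in $W$. So $H'$ is near-acyclic and $H$ is $r$-near-acyclic, a contradiction.
\end{proof}

\noindent\emph{Claim 2:} $\delta(G_0)=D$ and $\Delta(G_0)=\lceil M_0D/M\rceil$.

\begin{proof}
Every vertex of $V(U)\cup W$ has degree $D$. The number of edges between $U$ and $W$ is
$uD-2|E(U)|=(u-1)D$. So the number of edges between $W$ and $X$ is $|W|D-(u-1)D=M_0D$. These edges
are assigned to $X$ cyclically, so every degree in $X$ is $\lfloor M_0D/M\rfloor$ or
$\lceil M_0D/M\rceil$. Both numbers are at least $D$, since $M\le M_0$.
\end{proof}

It remains to choose $M$. Fix $d$ with $\rho_r\le d\le\lambda_r$, define $a$ and $w$ as in
Section~\ref{sec:extremal}, and let $\kappa=2a/w-1$. By \eqref{eq:params} we have
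$1\le\kappa\le2$, and $\kappa=2$ exactly when $d=\rho_r$. If $d=\rho_r$, take $M=M_0$. Otherwise
take $M=\lfloor\kappa D\rfloor$, which lies between $D$ and $M_0$ when $k$ is large. In both cases
$M/D\to\kappa$ as $k\to\infty$.

Let $n_0$ and $n$ be the orders of $G_0$ and $G$. Then $(n_0-D)/D\to1+\kappa=2a/w$. By
\eqref{eq:join} and \eqref{eq:params},
\[
 \frac nD\to1+(r-2)\frac{2a}w=\frac2w .
\]
Together with Claim~2 and \eqref{eq:join}, this gives
\[
 \frac{\delta(G)}n\to1-a=d
 \qquad\text{and}\qquad
 \frac{\Delta(G)-\delta(G)}n\to\Bigl(\frac2\kappa-1\Bigr)\frac w2
 =\frac{w(3w-2a)}{2(2a-w)}=g_r(d).
\]

When $d=\rho_r$ the graphs $G$ are exactly regular, so $\delta_\chi(H,0)\ge\rho_r=\tau_r(0)$. Now
let $\beta>0$, and take any $d$ with $\rho_r<d<\tau_r(\beta)$. Then $g_r(d)<\beta$, so
$\Delta(G)-\delta(G)\le\beta n$ for all large $k$. Hence $\delta_\chi(H,\beta)\ge d$, and we let
$d$ tend to $\tau_r(\beta)$.
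\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:regular} and~\ref{thm:main}]
By definition, $\delta_\chi(H,0)\le\delta_\chi(H,\beta)\le\delta_\chi(H)$. The first two cases of
Theorem~\ref{thm:main} therefore follow from Proposition~\ref{prop:easy} and
Theorem~\ref{thm:abgkm}. The third follows from Proposition~\ref{prop:curve} and
Theorem~\ref{thm:upper}. Since $\tau_r(0)=\rho_r$, Theorem~\ref{thm:regular} is the case $\beta=0$.
\end{proof}

\section{Open Problems}\label{sec:open}

The regular graphs of Proposition~\ref{prop:curve} become $(r-1)$-colorable when $o(n)$ vertices
are deleted. Their large chromatic number comes from a small exceptional part, which suggests
asking for more symmetry than regularity provides.

\begin{question}
For a given graph $H$, above what degree do vertex-transitive $H$-free graphs have bounded
chromatic number? Theorem~\ref{thm:regular} gives an upper bound.
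\end{question}

The definition of $\delta_\chi(H,\beta)$ extends to a finite family $\mathcal H$ of forbidden
graphs. Theorem~\ref{thm:main} bounds the resulting threshold by the least threshold of a member of
$\mathcal H$, but the construction that avoids one member may contain another.

\begin{question}
What is $\delta_\chi(\mathcal H,\beta)$ for a finite family $\mathcal H$? Is it always a continuous
function of $\beta$?
\end{question}

\end{document}
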